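# Sharp bounds for the Brenier map from the Gaussian to a log-concave measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the Brenier map from the standard Gaussian measure on $\mathbb R^d$ to an isotropic log-concave measure. We prove, with no further hypothesis, that
$$|T(x)|\le C(d^{2/3}+|x|^2),\qquad \|DT(x)\|_{\rm op}\le C(d^{1/3}+|x|).$$
Both bounds are optimal up to a universal constant, for every $d$ and every $x$. The second implies the estimate $\|DT(x)\|_{\rm op}\le C\sqrt{d+|x|^2}$ left open by Colombo and Fathi. We also obtain optimal moment bounds for $DT$.

## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, and let $\mu=e^{-W}dy$ be a log-concave probability measure. The Brenier map $T=\nabla\varphi$ is the unique gradient of a convex function that pushes $\gamma$ to $\mu$ [5]. We write $C_P(\mu)$ for the Poincaré constant of $\mu$, and $|\cdot|$ for the Euclidean and Hilbert–Schmidt norms. The letters $C,c$ denote positive universal constants.

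### Previous results

If $D^2W\ge\alpha I$, then $T$ is $\alpha^{-1/2}$-Lipschitz by Caffarelli's theorem [6]. For general isotropic $\mu$, Colombo and Fathi [8] proved that $|T(x)|\le C(d+|x|^2)$. They proposed the estimate
$$\|DT(x)\|_{\rm op}\le C\sqrt{d+|x|^2},\tag{1.1}$$
which was known in dimension one [10] and hence for product measures. Under the extra hypothesis $\frac{c_2}{d+|y|}I\le D^2W(y)\le c_1I$, they obtained
$$\|DT(x)\|_{\rm op}\le C(c_1,c_2)\,(d+|x|^2)^2,$$
together with $L^p(\gamma)$ bounds for $\partial_{ee}\varphi/\sqrt{d+|x|^2}$. Assuming also that $\nabla W$ is bounded, they replaced $(d+|x|^2)^2$ by $d^{4/3}+|x|^2$.

Fathi [11] and Gozlan and Sylvestre [13] extended the growth estimates for $T$ to other settings. The Lipschitz bounds in [13] require a quantitative modulus of convexity of $W$.

For compactly supported $\mu$, Gwóźdź [14] recently proved the sharp bound $\operatorname{Lip}(T)\le\operatorname{diam}(\operatorname{supp}\mu)/\sqrt{2\pi}$, removing a factor $\sqrt d$ from a bound of Kolesnikov. For isotropic $\mu$ this diameter is at least $\sqrt{2d}$, and it may be infinite.

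Klartag and Kolesnikov [18] showed that the logarithm of each eigenvalue of $DT$ has variance at most $4$. This controls the fluctuations of the eigenvalues but not their size. To my knowledge, (1.1) has remained open.

### New results

Let $\mathcal L_d$ be the class of absolutely continuous log-concave probability measures on $\mathbb R^d$ with barycenter $0$ and covariance at most $I$. It contains all isotropic log-concave measures.

**Theorem 1.** *For every $\mu\in\mathcal L_d$, the map $T$ is locally Lipschitz, and*
$$|T(x)|\le C(d^{2/3}+|x|^2),\qquad \|DT(x)\|_{\rm op}\le C(d^{1/3}+|x|).$$
*The first bound holds everywhere, and the second at every point where $T$ is differentiable.*

**Theorem 2.** *For every $d\ge1$ and $x\in\mathbb R^d$, there is an isotropic log-concave measure whose Brenier map is smooth and satisfies*
$$|T(x)|\ge c(d^{2/3}+|x|^2),\qquad \|DT(x)\|_{\rm op}\ge c(d^{1/3}+|x|).$$

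Thus (1.1) is true, and the correct power of the dimension is $1/3$. The dimension-free bound $C(1+|x|)$, valid for product measures, is false in general.

On average the derivative is much smaller. For a subspace $E\subset\mathbb R^d$, let $(DT)_E$ be the restriction to $E$ of the quadratic form $DT$, viewed as a symmetric operator on $E$.

**Theorem 3.** *Let $\mu$ be an absolutely continuous log-concave probability measure on $\mathbb R^d$. For every subspace $E$ of dimension $k\ge1$ and every $p\ge2$,*
$$\Big(\frac1k\int\operatorname{tr}\big((DT)_E\big)^p\,d\gamma\Big)^{1/p}\le 8\sqrt{p\,C_P(\mu)}.$$

The Kannan–Lovász–Simonovits (KLS) bound, $C_P(\mu)\le C$ for isotropic log-concave $\mu$, was recently proved by Bizeul, Klartag and Lehec [3], building on work of Song and Zhang; see also [2]. Apply Theorem 3 first with $k=1$, and then with $k=d$ and exponent $p+\log d$. This gives the following.

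**Corollary 4.** *For isotropic log-concave $\mu$, every unit vector $e$ and every $p\ge2$,*
$$\|\partial_{ee}\varphi\|_{L^p(\gamma)}\le C\sqrt p,\qquad \big\|\,\|DT\|_{\rm op}\big\|_{L^p(\gamma)}\le C\sqrt{p+\log d}.$$

Both orders are attained by a product of exponential laws (Section 6.1). Only Corollary 4 uses the KLS bound; Theorems 1–3 do not.

### Method and credit

We work with the diffusion of the Hessian metric $D^2\varphi$. Its curvature was computed by Kolesnikov [19] and exploited in [18]. The Hessian is a subsolution of this diffusion up to an error of size one per unit time, so bounding it amounts to bounding a relaxation time. The curvature controls the Euclidean gradient on the *target*, and this gives relaxation in $L^p$ within time $\sqrt{pC_P(\mu)}$. Wang's Harnack inequality [23] then turns moment bounds into pointwise bounds.

The scalar $L^2$ form of this use of curvature is closely related to a coercivity estimate of Letrouit and Manole [20]. Our matrix computation follows the ideas of matrix $\Phi$-entropies [7] and matrix Bakry–Émery theory [15, 21]. See [16] for another recent use of the Gaussian Brenier map in high dimension.

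### Facts about log-concave measures

We use four results about $\mu\in\mathcal L_d$. The first three are usually stated for isotropic measures. They extend to $\mathcal L_d$ because each of its members is the image of an isotropic measure under a linear contraction.

- **(L1)** (Borell's lemma.) $\int e^{c\langle y,e\rangle}d\mu\le2$ for every unit vector $e$.
- **(L2)** (Paouris [22].) $\mu(|y|>C_0s)\le e^{-s}$ for $s\ge\sqrt d$, where $C_0$ is universal.
- **(L3)** (Klartag [17].) $C_P(\mu)\le C\log(2d)$.
- **(L4)** (Bobkov [4].) If $\mu(A)=a$ and $R>0$, the Minkowski boundary measure of $A$ satisfies
$$2R\,\mu^+(A)\ge a\log\tfrac1a+(1-a)\log\tfrac1{1-a}+\log\mu(|y|\le R).$$

## 2. The Hessian manifold

Call $\mu=e^{-W}dy$ *regular* if $W$ is smooth and $\alpha I\le D^2W\le\beta I$ for some $\alpha,\beta>0$. In Sections 2–4 we assume that $\mu$ is regular. Then $T$ is a smooth diffeomorphism [9]. Caffarelli's theorem [6, 12], applied to $T$ and $T^{-1}$, gives
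$$\beta^{-1/2}I\le H\le\alpha^{-1/2}I,\qquad H:=D^2\varphi.\tag{2.1}$$

Let $\psi$ be the Legendre transform of $\varphi$. We regard $y$ and $x=\nabla\psi(y)$ as two global charts on one manifold. Thus $y=T(x)$, $D^2\psi(y)=H^{-1}$ and $\nabla_xf=H\nabla_yf$. We write $\mathbb E$ and $\|\cdot\|_p$ for integrals and norms with respect to $\mu(dy)=\gamma(dx)$. The Monge–Ampère equation is
$$\log\det H=W(y)-\tfrac12|x|^2-\tfrac d2\log2\pi.\tag{2.2}$$

The metric $g=\sum H_{ij}\,dx_i\,dx_j$ is complete by (2.1). Its weighted Laplacian and squared gradient are
$$Lf=\operatorname{tr}(H^{-1}D_x^2f)-\langle\nabla W(y),\nabla_xf\rangle=\operatorname{tr}(HD_y^2f)-\langle x,\nabla_yf\rangle,$$
$$\Gamma(f)=\langle H\nabla_yf,\nabla_yf\rangle.$$
By Kolesnikov's formula [19, 18], the Bakry–Émery Ricci tensor in the chart $x$ is
$$\operatorname{Ric}_{ij}=\tfrac14\operatorname{tr}(H^{-1}\partial_iH\,H^{-1}\partial_jH)+\tfrac12\delta_{ij}+\tfrac12(H\,D^2W\,H)_{ij}.$$
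The first and third terms are positive semidefinite. In this chart the Riemannian gradient is $\nabla^gf=H^{-1}\nabla_xf=\nabla_yf$. Therefore
$$\operatorname{Ric}(\nabla^gf,\nabla^gf)\ge\tfrac12|\nabla_yf|^2.\tag{2.3}$$
In particular, if $H\le\Lambda I$, then $\operatorname{Ric}\ge\kappa g$ with $\kappa=1/(2\Lambda)$.

Let $P_t=e^{tL}$. This is the symmetric Markov semigroup of the diffusion $dY=-\nabla\psi(Y)\,dt+\sqrt{2H}\,dB$. The drift is Lipschitz and the diffusion coefficient is bounded, so $\sup_{s\le t}|Y_s|$ has all moments. We use the following standard facts for smooth $f$.

- **(P1)** If $Lf\ge h$, where $f$ and $h$ are continuous with polynomial growth, then $P_tf\ge f+\int_0^tP_sh\,ds$.
- **(P2)** If $\nabla_yf$ has polynomial growth, then $\Gamma(P_tf)\le e^{-2\kappa t}P_t\Gamma(f)$.
- **(P3)** If $\Gamma(f)\le a^2$, then $\mathbb P_y\big(f(Y_t)\ge P_tf(y)+s\big)\le e^{-\kappa s^2/(2a^2)}$ for $s\ge0$.

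We also use Wang's inequality [23].

- **(P4)** For bounded measurable $f\ge0$ and $p>1$,
$$(P_tf(y))^p\le P_t(f^p)(y')\,\exp\Big(\frac{p\operatorname{dist}_g(y,y')^2}{4(p-1)t}\Big).$$

Fact (P1) is Itô's formula with localization. Fact (P2) is the Bakry–Émery gradient bound. Fact (P3) follows from the local logarithmic Sobolev inequality and Herbst's argument. See [1, Chapters 3 and 5].

Let $e$ be a unit vector. Differentiating (2.2) twice in the direction $e$, in each of the two charts, gives
$$L\varphi_{ee}=-1+\operatorname{tr}\big((H^{-1}D^2\varphi_e)^2\big)+\langle D^2W\,He,He\rangle\ \ge\ -1,\tag{2.4}$$
$$L\psi_{ee}=-W_{ee}+\operatorname{tr}\big((H\,D^2\psi_e)^2\big)+|H^{-1}e|^2\ \ge\ \psi_{ee}^2-W_{ee}.\tag{2.5}$$
Let $P_t$ act entrywise on matrices. By (2.4) and (P1),
$$H\le P_tH+tI\qquad(t\ge0).\tag{2.6}$$

**Lemma 5.** *Let $\mu\in\mathcal L_d$ be regular. Then $d+\langle x,y\rangle\ge0$ everywhere. Put $\rho(y)=\sqrt{d+\langle x,y\rangle}$. For $t>0$, every measurable $f\ge0$ and every affine function $h$ of $y$,*
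$$P_tf(y)\le2\|f\|_{2+\rho(y)^2/t},\tag{2.7}$$
$$|P_th(y)-h(y)|\le C|\nabla h|\big(t+\rho(y)\sqrt t\big).\tag{2.8}$$

*Proof.* Join two points by a segment in the chart $x$. By Cauchy–Schwarz, $\operatorname{dist}_g(y,y')^2\le\langle x-x',y-y'\rangle$. Both measures are centered and $\mathbb E\langle x,y\rangle\le d$, so
$$\int\operatorname{dist}_g(y,y')^2\,d\mu(y')\le d+\langle x,y\rangle.$$
Take logarithms in (P4), integrate in $y'$, and use Jensen's inequality. This gives
$$P_tf(y)\le\|f\|_p\exp\Big(\frac{\rho(y)^2}{4(p-1)t}\Big).$$
Choosing $p=2+\rho(y)^2/t$ proves (2.7) for bounded $f$. Monotone convergence gives the general case.

If $h$ is affine, then $Lh=-\langle x,\nabla h\rangle$ is Gaussian, so $\|Lh\|_p\le|\nabla h|\sqrt p$. Hence $P_s|Lh|(y)\le2|\nabla h|\sqrt{2+\rho(y)^2/s}$. Integrating over $s\in(0,t)$ gives (2.8). ∎

## 3. Moments of the Hessian

Fix $p\ge2$, and put $r=p/(p-1)\in(1,2]$ and $s=2/r=2-2/p$. Fix a subspace $E$ of dimension $k$, and write
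$$U=H_E,\qquad N=(\mathbb E\operatorname{tr}U^p)^{1/p}.$$
By (2.1), $N$ is finite. The main lemma shows that $N$ can be tested against a slowly varying function on the target.

**Lemma 6.** *For all $t,\delta>0$ there is a smooth, bounded, Lipschitz function $G$, with values in the positive definite $k\times k$ matrices, such that*
$$\mathbb E|G|^2\le1,\qquad \mathbb E|\nabla_yG|^2\le\frac p{2t^2},\qquad N\le\delta+tk^{1/p}+\mathbb E\operatorname{tr}(G^sU).$$

*Proof.* **Step 1: a convex quadratic form.** For $F$ positive definite and $X$ symmetric, let
$$q(F,X)=\frac{d^2}{d\epsilon^2}\Big|_{\epsilon=0}\operatorname{tr}(F+\epsilon X)^r=r\sum_{i,j}\frac{f_i^{r-1}-f_j^{r-1}}{f_i-f_j}X_{ij}^2.$$
The last expression is written in an eigenbasis of $F$, with eigenvalues $f_i$. Difference quotients are read as derivatives when $f_i=f_j$.

We claim that $q$ is jointly convex in $(F,X)$. This is clear for $r=2$. For $r<2$ there is $c_r>0$ such that
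$$\frac{a^{r-1}-b^{r-1}}{a-b}=c_r\int_0^1\!\!\int_0^\infty\frac{\lambda^{r-2}}{\lambda+\theta a+(1-\theta)b}\,d\lambda\,d\theta.$$
Moreover, with $Z$ ranging over all real $k\times k$ matrices,
$$\sum_{i,j}\frac{X_{ij}^2}{\lambda+\theta f_i+(1-\theta)f_j}=\sup_Z\,\operatorname{tr}\big(2XZ^{\mathsf T}-\lambda ZZ^{\mathsf T}-\theta Z^{\mathsf T}FZ-(1-\theta)ZFZ^{\mathsf T}\big).$$
This is a supremum of affine functions of $(F,X)$, which proves the claim.

Cauchy–Schwarz applied to $\int_b^au^{r/2-1}du$ gives
$$r\,\frac{a^{r-1}-b^{r-1}}{a-b}\ge\frac4p\Big(\frac{a^{r/2}-b^{r/2}}{a-b}\Big)^2.$$
Hence, for every smooth positive definite matrix function $F$,
$$\sum_iq(F,\partial_{y_i}F)\ge\frac4p\,|\nabla_y(F^{r/2})|^2.\tag{3.1}$$

**Step 2: the test function.** Let $\chi_R(y)=\chi(y/R)$, where $0\le\chi\le1$ is smooth, compactly supported and equal to $1$ near $0$. Let $F$ be the multiple of $\chi_RU^{p-1}+R^{-1}I$ that satisfies $\mathbb E\operatorname{tr}F^r=1$. For $R$ large, $N\le\delta+\mathbb E\operatorname{tr}(FU)$. Fix such an $F$, and set
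$$F_\tau=P_\tau F,\qquad G_\tau=F_\tau^{r/2}.$$
The eigenvalues of $F_\tau$ stay in a compact subset of $(0,\infty)$, and $\nabla_yF_\tau$ is uniformly bounded by (P2). Hölder's inequality gives $\mathbb E\operatorname{tr}F\le k^{1/p}$. By (2.6) and the symmetry of $P_\tau$,
$$N\le\delta+\tau k^{1/p}+\mathbb E\operatorname{tr}(G_\tau^sU).\tag{3.2}$$

**Step 3: a Bochner inequality.** Let $J_\tau=\sum_aq(F_\tau,e_aF_\tau)$, where $(e_a)$ is any $g$-orthonormal frame. This function is nonnegative and uniformly bounded. We claim that
$$(L-\partial_\tau)\operatorname{tr}F_\tau^r=J_\tau,\qquad (L-\partial_\tau)J_\tau\ge\frac4p|\nabla_yG_\tau|^2.\tag{3.3}$$
The identity is the chain rule.

For the inequality, fix a point, and take a frame that is parallel along the geodesics issuing from it. At that point, the weighted Bochner–Weitzenböck formula, applied to each entry of $F_\tau$, gives
$$(L-\partial_\tau)(e_aF_\tau)=\sum_b\operatorname{Ric}(e_a,e_b)\,e_bF_\tau.$$
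Also $(L-\partial_\tau)F_\tau=0$. Apply the chain rule to $q(F_\tau,e_aF_\tau)$. The second-order term is nonnegative because $q$ is jointly convex. Writing $q_F(\cdot,\cdot)$ for the bilinear form of $q(F,\cdot)$, we obtain
$$(L-\partial_\tau)J_\tau\ge2\sum_{a,b}\operatorname{Ric}(e_a,e_b)\,q_{F_\tau}(e_aF_\tau,e_bF_\tau).$$
At the chosen point, write the positive form $q_{F_\tau}$ as a sum of squares of linear functionals $l_j$. Apply (2.3) to each scalar function $l_j(F_\tau)$. This shows that the right side is at least $\sum_iq(F_\tau,\partial_{y_i}F_\tau)$. Now (3.1) gives (3.3).

**Step 4: integration.** Since $H$ is bounded and $|x|/(1+|y|)$ is bounded, the functions $L\chi_R$ are uniformly bounded for $R\ge1$. They tend to $0$ pointwise as $R\to\infty$. Multiply (3.3) by $\chi_R$, integrate in space and time, move $L$ onto $\chi_R$, and let $R\to\infty$. We get, for $0<u<t$,
$$\mathbb E|G_u|^2=1-\int_0^u\mathbb EJ_\tau\,d\tau,\qquad \mathbb EJ_u\ge\frac4p\int_u^t\mathbb E|\nabla_yG_\tau|^2\,d\tau.$$
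The identity also holds at $u=t$, and $\mathbb E|G_t|^2>0$. Consequently
$$1>\int_0^t\mathbb EJ_u\,du\ge\frac4p\int_0^t\tau\,\mathbb E|\nabla_yG_\tau|^2\,d\tau.$$
So $\mathbb E|\nabla_yG_\tau|^2\le p/(2t^2)$ for some $\tau\in(0,t)$. By (3.2), $G=G_\tau$ has the required properties. ∎

**Proof of Theorem 3 for regular $\mu$.** Write $C_P=C_P(\mu)$. Take $G$ from Lemma 6 with $t=2\sqrt{2pC_P}$, and let $A=\mathbb EG$. Then $|A|\le1$. The Poincaré inequality, applied entrywise, gives
$$\mathbb E|G-A|^2\le\frac{pC_P}{2t^2}=\frac1{16}.$$

Gaussian integration by parts gives $\mathbb E\varphi_{ee}=\mathbb E[\langle x,e\rangle\langle y,e\rangle]\le\sqrt{C_P}$ for every unit vector $e$. Therefore
$$\mathbb E\operatorname{tr}(A^sU)\le\sqrt{C_P}\,\operatorname{tr}A^s\le\sqrt{C_P}\,k^{1/p}.$$

Let $(u_i)$ and $(v_j)$ be orthonormal eigenbases of $G$ and $A$, with eigenvalues $g_i$ and $a_j$. Since $1\le s\le2$, we have $|g_i^s-a_j^s|\le|g_i-a_j|(g_i^{s-1}+a_j^{s-1})$. By Cauchy–Schwarz,
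$$\operatorname{tr}\big((G^s-A^s)U\big)=\sum_{i,j}(g_i^s-a_j^s)\langle u_i,v_j\rangle\langle u_i,Uv_j\rangle\le|G-A|\,\big(|G^{s-1}U|+|A^{s-1}U|\big).$$
Since $s-1=1-2/p$, Hölder's inequality for $\mathbb E\operatorname{tr}$ gives
$$\mathbb E|G^{s-1}U|^2\le(\mathbb E|G|^2)^{1-2/p}N^2\le N^2,$$
and the same holds with $A$ in place of $G$. Hence $\mathbb E\operatorname{tr}((G^s-A^s)U)\le N/2$.

Lemma 6 now gives $N\le\delta+k^{1/p}\sqrt{C_P}\,(2\sqrt{2p}+1)+N/2$. Letting $\delta\to0$ and using $p\ge2$, we obtain
$$N\le5\sqrt2\,k^{1/p}\sqrt{pC_P}\le8k^{1/p}\sqrt{pC_P}.\qquad∎$$

## 4. Pointwise bounds

In this section $\mu\in\mathcal L_d$ is regular. The next lemma would follow at once from Theorem 3 and the KLS bound. We prove it without that bound.

**Lemma 7.** *For every unit vector $e$ and $p\ge2$, we have $\|\varphi_{ee}\|_p\le C(\sqrt p+d^{1/3})$.*

*Proof.* Put $u=\varphi_{ee}$ and $p_0=2\sqrt d$. By Theorem 3 and (L3),
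$$\|u\|_{p_0}\le Cd^{1/4}\sqrt{\log(2d)}\le Cd^{1/3}.$$
So we may assume $p>p_0$.

Suppose $0<a=\mu(A)\le e^{-\sqrt d}$, and take $R=2C_0\log(1/a)$ in (L4). By (L2), $\mu(|y|\le R)\ge1-a^2$. Also $(1-a)\log\frac1{1-a}+\log(1-a^2)\ge0$ for $a\le1/e$. It follows that $\mu^+(A)\ge\mu(A)/(4C_0)$. The coarea inequality applied to $h^2$ then gives
$$\|h\|_2\le8C_0\|\nabla_yh\|_2\tag{4.1}$$
for every bounded Lipschitz $h\ge0$ with $\mu(h>0)\le e^{-\sqrt d}$.

Take $G$ from Lemma 6 with $E=\mathbb Re$ and $t=32C_0\sqrt p$. Put $\lambda=e^{p_0/2}$ and $h=(G-\lambda)_+$. By Markov's inequality, $\mu(h>0)\le e^{-p_0}$. So (4.1) gives $\|h\|_2\le1/4$.

Let $s_0=2-2/p_0$. Then $0\le s-s_0\le2/p_0$, so $\lambda^{s-s_0}\le3$, and
$$G^s\le2h^s+2\min(G,\lambda)^s\le2h^s+6G^{s_0}.$$
By Lemma 6 and Hölder's inequality,
$$\|u\|_p\le\delta+t+2\|h\|_2^s\|u\|_p+6\|G\|_2^{s_0}\|u\|_{p_0}\le\delta+t+\tfrac12\|u\|_p+6\|u\|_{p_0}.$$
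Letting $\delta\to0$ proves the lemma. ∎

**Proof of Theorem 1 for regular $\mu$.** Let $X\sim\gamma$. For $a\in\mathbb R^d$, the law of $a+X$ has relative entropy $|a|^2/2$ with respect to $\gamma$. The entropy inequality and (L1) give, for every unit vector $e$,
$$c\,\mathbb E\langle T(a+X),e\rangle\le\tfrac12|a|^2+\log2.$$
Integrate this bound along the segment from $0$ to $a$, and use Jensen's inequality:
$$\varphi(a)\le\mathbb E\varphi(a+X)\le\mathbb E\varphi(X)+C(|a|+|a|^3).$$
For any $x$, convexity also gives
$$\mathbb E\varphi(X)\le\varphi(x)+\mathbb E\langle T(X),X-x\rangle\le\varphi(x)+d.$$
Put $R=d^{1/3}+|x|\ge1$ and $a=x+Re$. Then
$$R\langle T(x),e\rangle\le\varphi(x+Re)-\varphi(x)\le CR^3.$$
Thus $|T(x)|\le CR^2$, which is the first bound.

It follows that $\rho(y)^2\le CR^3$ at $y=T(x)$. Apply (2.6) and (2.7) with $t=R$, and then Lemma 7:
$$\varphi_{ee}(x)\le R+2\|\varphi_{ee}\|_{2+CR^2}\le CR.$$
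Since $DT$ is positive definite, this is the second bound. ∎

## 5. Removing the regularity assumption

Theorem 3 is invariant under translations and dilations of $\mu$. So for both theorems we may assume $\mu\in\mathcal L_d$.

Let $\mu^\epsilon=e^{-V}dy$ be the convolution of $\mu$ with $N(0,\epsilon I)$. Then $V$ is smooth, $0\le D^2V\le\epsilon^{-1}I$, and $C_P(\mu^\epsilon)\le C_P(\mu)+\epsilon$. For $\delta>0$, the probability measure $\mu^{\epsilon,\delta}\propto e^{-V-\delta|y|^2/2}dy$ is regular.

To control its Poincaré constant, recall that $1/C_P(\mu^\epsilon)$ is the second min–max value of the Schrödinger operator
$$-\Delta+\tfrac14|\nabla V|^2-\tfrac12\Delta V,$$
with form core $C_c^\infty$. Adding $\delta|y|^2/2$ to $V$ changes the potential of this operator by
$$\tfrac\delta2\langle y,\nabla V\rangle+\tfrac{\delta^2}4|y|^2-\tfrac{\delta d}2\ \ge\ \tfrac\delta2\big(\inf V-V(0)-d\big).$$
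Hence $\limsup_{\delta\to0}C_P(\mu^{\epsilon,\delta})\le C_P(\mu^\epsilon)$.

First and second moments converge as $\delta\to0$ and then $\epsilon\to0$. After recentering and dilating by factors tending to $1$, we obtain regular measures $\mu_j\in\mathcal L_d$ such that $\mu_j\to\mu$ weakly and $\limsup C_P(\mu_j)\le C_P(\mu)$.

By Section 4, their Brenier maps $T_j$ are uniformly bounded and uniformly Lipschitz on each ball. A subsequence converges locally uniformly. The limit is the gradient of a convex function and pushes $\gamma$ to $\mu$, so it is $T$. The bounds on the maps and on their local Lipschitz constants pass to the limit. This proves Theorem 1.

Along this subsequence, $DT_j\to DT$ weak-$*$ in $L^\infty$ on each ball. The function $M\mapsto\operatorname{tr}|M_E|^p$ is convex on symmetric matrices, so Theorem 3 follows by lower semicontinuity. ∎

## 6. Sharpness

### 6.1. Exponential laws

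The map $\tau(s)=-\log\gamma_1([s,\infty))-1$ sends the one-dimensional Gaussian $\gamma_1$ to the centered exponential law. It is smooth, and $\tau'(s)>\max(s,0)$. The product of $d$ such laws is isotropic, with $DT(x)=\operatorname{diag}(\tau'(x_i))$. This shows that Corollary 4 is sharp.

For $s\ge2$ we have $\tau(s)\ge s^2/4$. On $[-2,0]$, both $|\tau|$ and $\tau'$ are bounded below by a positive constant. Given $x$, choose orthonormal coordinates in which $x=|x|e_1$ if $|x|\ge2$, and $x=-|x|e_1$ otherwise. The product measure in these coordinates satisfies
$$|T(x)|\ge c(1+|x|^2),\qquad \|DT(x)\|_{\rm op}\ge c(1+|x|).$$
This proves Theorem 2 when $d$ is bounded, and when $|x|$ is at least a fixed multiple of $d^{1/3}$. The remaining case is covered by the following result.

**Proposition 8.** *For every sufficiently large $d$ there is a regular isotropic measure $\mu$ such that, whenever $|x|\le cd^{1/3}$,*
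$$|T(x)|\ge cd^{2/3}\qquad\text{and}\qquad\|DT(x)\|_{\rm op}\ge cd^{1/3}.$$

The idea is as follows. For a product measure, $T(0)$ is the vector of medians. If the factors are asymmetric, this point lies in a half-space of tiny measure. We suppress the mass in a suitably tilted half-space of this kind. This forces $T(0)$ far into the tail of a factor with exponential decay.

### 6.2. Construction

Write $d=n+2$ and $y=(z,v)\in\mathbb R^n\times\mathbb R^2$. Put $\sigma=\epsilon n^{1/3}$, where $\epsilon\in(0,1)$ is a universal constant to be fixed in Section 6.5. Until then, the constants $C,c$ do not depend on $\epsilon$, and $n$ is large in terms of $\epsilon$. The symbol $\eta$ denotes a nonnegative quantity, which may change from line to line, that is $O(n^{-j})$ for every $j$ when $\epsilon$ is fixed. All functions below are functions of $y$.

Fix a regular measure $\nu$ on $\mathbb R$ with mean $0$, variance $1$ and median $m>0$. One is obtained by regularizing and normalizing the reflected centered exponential law.

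Let $\nu_\sigma$ be the probability measure on $\mathbb R^2$ with density proportional to $e^{-V}$, where
$$V(v)=\sqrt{1+\alpha^2|v|^2}+\frac{|v|^2}{2\sigma^2}.$$
For $\sigma=\infty$, its covariance is a constant multiple of $\alpha^{-2}I$. So for large $\sigma$, the intermediate value theorem gives an $\alpha$ in a fixed compact subset of $(0,\infty)$ for which $\nu_\sigma$ is isotropic. With this choice,
$$\sigma^{-2}I\le D^2V(v)\le\Big(\frac C{1+|v|}+\sigma^{-2}\Big)I.\tag{6.1}$$

The measure $\mu_0=\nu^{\otimes n}\otimes\nu_\sigma=e^{-W_0}dy$ is regular and isotropic. Denote the associated objects by $\psi_0,H_0,L_0,P_t^0$. The semigroup $P^0_t$ is the product of the semigroups of the factors. Normalizing $\min\psi_0=0$, we have
$$\psi_0(z,v)=\sum_ia(z_i)+b(v),\qquad a(m)=0,\qquad a(z_i)\ge c(z_i-m)^2,$$
where $b\ge0$ is radial and $b(0)=0$. Radial transport in the plane gives
$$\tfrac12|\nabla b(v)|^2=-\log\nu_\sigma\{v':|v'|>|v|\}\le C\big(1+|v|+|v|^2/\sigma^2\big).\tag{6.2}$$
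The inequality follows by keeping only the annulus $|v|<|v'|<|v|+1$.

Fix a smooth convex function $\theta$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and satisfies $\theta',\theta''\le1$. Define
$$\ell(y)=\frac1n\sum_iz_i-\frac{v_1}{\sigma^2},\qquad Q=n^2\,\theta\Big(\ell-\frac m2\Big),\qquad \mu_1=Z^{-1}e^{-Q}\mu_0,$$
where $Z$ normalizes the mass. Note that $|\nabla\ell|^2\le2/n$.

Let $S(y)=Ay+\bar y$, where $\bar y$ is the barycenter of $\mu_1$ and $A=\operatorname{Cov}(\mu_1)^{1/2}$. Our example is the isotropic measure
$$\mu=(S^{-1})_\#\mu_1=e^{-W}dy,\qquad W=(W_0+Q)\circ S+\log Z-\log\det A.$$

By (L1), $\mu_0(\ell>m/2)\le2e^{-c\sqrt n}$. Together with Cauchy–Schwarz for the first and second moments, this gives
$$|1-Z|+\Big\|\frac{d\mu_1}{d\mu_0}-1\Big\|_{L^2(\mu_0)}+|\bar y|+|A-I|\le\eta.\tag{6.3}$$
Also $\sigma^{-2}I\le D^2(W_0+Q)\le CnI$ and $|\nabla(W_0+Q)|\le Cn(1+|y|)$. So $\mu$ is regular, and
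$$|W-W_0-Q|\le\eta(1+|y|^2).\tag{6.4}$$
By (2.1),
$$n^{-1}I\le H\le2\sigma I,\qquad n^{-1}I\le H_0\le2\sigma I.\tag{6.5}$$
Thus (P2) and (P3) hold for both semigroups with $\kappa=1/(4\sigma)$. In particular, for either diffusion, every nonconstant affine $h$ and all $y$, $t$ and $s\ge0$,
$$\mathbb P_y\big(|h(Y_t)-\mathbb E_yh(Y_t)|\ge s\big)\le2\exp\Big(-\frac{s^2}{16\sigma^2|\nabla h|^2}\Big).\tag{6.6}$$

### 6.3. A starting point that avoids the penalty

Let $\beta(t)$ be the mean at time $t$ of the one-dimensional diffusion associated with $\nu$, started at $m$. It is continuous, and it tends to $0$ by (P2). Fix $t_0$ such that $\beta(t)\le m/4$ for $t\ge t_0$, and put $M=1+\sup|\beta|$. These are universal constants. Define
$$y_0=(m,\dots,m,\,M\sigma^2,\,0).$$
By (6.2),
$$\psi_0(y_0)\le\langle\nabla\psi_0(y_0),y_0\rangle\le C\sigma^3\le C\epsilon n.\tag{6.7}$$

We claim that
$$P_t^0Q(y_0)\le\eta\qquad\text{uniformly in }t\ge0.\tag{6.8}$$
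We have $P_t^0\ell(y_0)=\beta(t)-\sigma^{-2}P_t^0v_1(y_0)$.

For $t\le t_0$, (2.8) and (6.7) give $|P_t^0v_1(y_0)-M\sigma^2|\le C\sqrt n\le\sigma^2$. Hence $P_t^0\ell(y_0)\le0$.

For $t\ge t_0$, use the fact that the planar diffusion has continuous paths and is invariant under $v_1\mapsto-v_1$. The strong Markov property at the hitting time of $\{v_1=0\}$ gives $P_t^0v_1(y_0)\ge0$. Hence $P_t^0\ell(y_0)\le m/4$.

In both cases, (6.6) and the bound $Q\le n^2(\ell-m/2)_+$ give
$$P_t^0Q(y_0)\le2n^2\int_{m/4}^\infty e^{-s^2n^{1/3}/32}\,ds\le\eta.$$
This proves (6.8).

### 6.4. Comparison of the potentials

Let $f=\psi-\psi_0$, with $\psi$ normalized so that $f(0)=0$. We claim that
$$f(y_0)\le f(y)+1\qquad\text{whenever }|y|\le n.\tag{6.9}$$

The expression $\log\det D^2\psi-\frac12|\nabla\psi|^2$ is concave in $\psi$, and its linearization at $\psi$ is $L$. By (2.2), it equals $-W+\frac d2\log2\pi$. The analogous statements hold for $\psi_0$. Hence
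$$Lf\le W_0-W\le L_0f.$$
By (6.4) and $Q\ge0$,
$$Lf\le\eta(1+|y|^2),\qquad L_0f\ge-Q-\eta(1+|y|^2).\tag{6.10}$$

By Lemma 5 and (6.5), $L|y|^2=2\operatorname{tr}H-2\langle x,y\rangle\le4\sigma d+2d\le n^2$. So $P_t(|\cdot|^2)(y)\le|y|^2+n^2t$, and the same holds for $P_t^0$. Apply (P1) to (6.10) over the time interval $[0,n]$. Using (6.8) and $|y_0|\le n$, we get
$$f(y)\ge P_nf(y)-\eta\quad(|y|\le n),\qquad f(y_0)\le P_n^0f(y_0)+\eta.\tag{6.11}$$

By (6.5), $|\nabla\psi(y)|\le n|y-T(0)|$, and similarly for $\psi_0$. Theorem 1 then gives $|\nabla f|\le Cn^2(1+|y|)$. Since $e^{-\kappa n}\le e^{-n^{2/3}/4}$, (P2) and (6.5) imply
$$|\nabla P_nf|+|\nabla P_n^0f|\le\eta(1+|y|).$$
Integrate along segments, and use the invariance of $\mu$ under $P_n$ and of $\mu_0$ under $P_n^0$. For $|y|\le n$ this gives
$$\Big|P_nf(y)-\int f\,d\mu\Big|+\Big|P_n^0f(y_0)-\int f\,d\mu_0\Big|\le\eta.$$
Finally, (6.3) and the bound on $\nabla f$ give $|\int f\,d\mu-\int f\,d\mu_0|\le\eta$. Together with (6.11), this proves (6.9).

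### 6.5. The lower bound on $T$

Fix $x$ with $|x|\le\sigma$, and write $y_*=T(x)=(z^*,v^*)$. By Theorem 1, $|y_*|\le Cn^{2/3}$. Also $|y_0|\le Cn^{2/3}$. Since $\nabla\psi(y_*)=x$, convexity gives
$$\psi(y_*)\le\psi(y_0)+\langle x,y_*-y_0\rangle\le\psi(y_0)+C\epsilon n.$$
By (6.9) and (6.7),
$$c\sum_i(z_i^*-m)^2\le\psi_0(y_*)\le\psi_0(y_0)+C\epsilon n+1\le C\epsilon n.$$
Now fix $\epsilon$ so small that this forces $\frac1n\sum_iz_i^*\ge7m/8$. From here on, constants may depend on this universal $\epsilon$.

By (2.2) and (6.5), $W(y_*)\le Cn\log n$. Since $W_0\ge-Cn$, (6.4) gives $Q(y_*)\le Cn\log n$. For large $n$ this is less than $n^2\theta(m/8)$, so $\ell(y_*)\le5m/8$. Therefore
$$v_1^*=\sigma^2\Big(\frac1n\sum_iz_i^*-\ell(y_*)\Big)\ge\frac{m\sigma^2}4.\tag{6.12}$$
In particular, $|T(x)|\ge cd^{2/3}$.

### 6.6. The lower bound on $DT$

Let $e$ be the unit vector of the coordinate $v_2$, and let $h=v_1\circ S$. The function $Q$ does not depend on $v_2$. So (6.1) and (6.3) give
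$$W_{ee}\le\frac C{1+|h|}+2\sigma^{-2}.$$
We also have $|\nabla h|\le2$ and $\rho(y_*)^2\le Cn$. By (6.12) and (6.3), $h(y_*)\ge m\sigma^2/5$.

Put $t_1=c_1n^{1/3}$, where $c_1>0$ is a small universal constant. By (2.8), $P_th(y_*)\ge m\sigma^2/10$ for all $t\le t_1$. For these $t$, (6.6) gives
$$\mathbb P_{y_*}\big(h(Y_t)\le m\sigma^2/20\big)\le2e^{-c\sigma^2}.$$
It follows that $P_tW_{ee}(y_*)\le C\sigma^{-2}$ for $t\le t_1$.

Let $\omega(t)=P_t\psi_{ee}(y_*)$, which is bounded and continuous. By (2.5), (P1) and Jensen's inequality,
$$\omega(t)\ge\omega_0+\int_0^t\omega(s)^2\,ds\quad(0\le t\le t_1),\qquad \omega_0:=\psi_{ee}(y_*)-C\sigma^{-2}t_1.$$
Suppose $\omega_0>0$, and let $\zeta(t)=\omega_0+\int_0^t\omega^2$. Then $\zeta'\ge\zeta^2$, so
$$t_1\le\frac1{\zeta(0)}-\frac1{\zeta(t_1)}\le\frac1{\omega_0}.$$
Thus $\omega_0\le1/t_1$ in all cases, and
$$\psi_{ee}(y_*)\le\frac1{t_1}+C\sigma^{-2}t_1\le Cn^{-1/3}.$$
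Since $DT(x)=D^2\psi(y_*)^{-1}$, we conclude that
$$\|DT(x)\|_{\rm op}\ge\frac1{\psi_{ee}(y_*)}\ge cd^{1/3}.$$
This proves Proposition 8 and Theorem 2. ∎
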